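# Three Levels of Equilibrium Fluctuations in Spherical Glass Models with an External Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** The overlap in a mean-field glass fluctuates inside each state, from state to state, and from one realization of the quenched disorder to another. Replica theory has quantified these fluctuations only when one of the last two levels is absent. We treat all three together for mixed spherical models in a Gaussian or homogeneous field, throughout the window between the dynamical and static transitions. Without the replica trick, we prove a joint central limit theorem for the overlaps and obtain the susceptibilities in closed form. In any nonzero field the disorder susceptibility is positive, and it diverges at the mode-coupling transition as strongly as the inter-state one. At zero field, the theorem proves the existing replica predictions. We also determine how the replicon of an individual state is correlated with its overlap.

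## I. Introduction

Below the mode-coupling temperature $T_{\rm MCT}$, a mean-field model with a random first order transition (RFOT) has exponentially many equilibrium states. An overlap measured in such a system has three sources of noise: thermal motion, the choice of the state, and the choice of the couplings.

Franz, Parisi, Ricci-Tersenghi and Rizzo [1] related these fluctuations to the replica mass matrix and found their critical scaling. Folena, Biroli, Charbonneau, Hu and Zamponi [2] obtained quantitative formulas away from criticality and tested them numerically. Their analysis covers systems with one state, for which $\chi_{\rm inter}=0$, and RFOT systems without a field, for which $\chi_{\rm dis}=0$. In an RFOT system with a field, different states have nonzero overlap, the replica blocks no longer decouple, and both susceptibilities are present. Ref. [2] leaves this case open.

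Rigorous central limit theorems for overlaps are known at high temperature [3], on the Nishimori line [4], and for the spherical 2-spin model [5]. They concern the full Gibbs measure, whose typical overlaps do not detect the states of the RFOT window. Those states have been studied at the exponential scale, by planting [6] and by Gaussian conditioning [7]. We know of no earlier proof of their Gaussian fluctuations, even at zero field.

We here solve the problem with a field for mixed spherical models, with odd interactions allowed. The proof has two parts. The first locates the overlaps with high probability. It builds on the triviality of the landscape in a field [8], on the concentration of Gibbs measures on bands [9,10], and on Refs. [6,7]. The second turns integration by parts into a closed linear system, in the spirit of Ref. [3]. The operator of this system is the one-step replica symmetry breaking mass matrix at $m=1$, which we invert explicitly.

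Section II sets the definitions and Sec. III states the results. Sections IV and V derive and invert the mass matrix, Sec. VI treats the replicon of a single state, and Sec. VII concludes. Appendix A proves the localization estimates, and Appendix B handles the homogeneous field.

## II. Definitions

### A. Models

Configurations are unit vectors $x\in\mathbb R^N$. The Gibbs measure is $G(dx)\propto e^{H(x)}dx$, where $H$ is a centered Gaussian polynomial with
$$\mathbb E\,H(x)H(x')=N\xi(x\cdot x'),\qquad \xi(s)=\sum_{p=1}^{p_{\max}}\gamma_p^2s^p .$$
In the notation of Ref. [2], $\xi=\beta^2f$. The linear term $\sqrt N\gamma_1\,g\cdot x$, with $g$ standard normal, is a *Gaussian field*. This case includes zero field, $\gamma_1=0$. A *homogeneous field* replaces $g$ by $(1,\dots,1)$, with the same definition of $\xi$.

Define
$$\lambda(s)=\frac1{(1-s)^2}-\xi''(s),$$
$$\phi_q(s)=\xi(s)-\xi(q)-\xi'(q)(s-q)+\ln\frac{1-s}{1-q}+\frac{s-q}{1-q}.$$
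The model is *strictly replica symmetric (RS) at* $q\in[0,1)$ if
$$\xi'(q)=\frac q{(1-q)^2},\qquad \lambda(q)>0,\qquad \phi_q<0\ \text{ on }(q,1).\tag{1}$$
It is in the *RFOT window* if it is strictly RS at some $q_0$ and there is $q_1\in(q_0,1)$ such that
$$\xi'(q_1)-\xi'(q_0)=\frac1{1-q_1}-\frac1{1-q_0},\qquad \lambda(q_1)>0,\qquad \phi_{q_1}<0\ \text{ on }(q_1,1).\tag{2}$$
For the pure $p$-spin model with $p\ge3$ and no field, this is exactly the range $T_{\rm K}<T<T_{\rm MCT}$. The conditions are stable under the addition of a small field, but we do not assume that the field is small.

We abbreviate $D_i=1-q_i$, $\lambda_i=\lambda(q_i)$ and $\xi_i''=\xi''(q_i)$.

### B. States and Susceptibilities

Following Franz and Parisi [11], we select a state by drawing a reference $x^0$ from $G$. With $\bar m=\int x\,G(dx)$, set
$$\mathcal B_\delta=\{x:\ |x\cdot x^0-q_1|\le\delta,\ |x\cdot\bar m-q_0|\le\delta\}.$$
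The *state* of $x^0$ is $G$ conditioned on $\mathcal B_\delta$, for a small fixed $\delta$. (Any convention may be used if $G(\mathcal B_\delta)=0$.) We will see that the second constraint removes only an exponentially small part of $G$, and that the results do not depend on $\delta$.

For given $H$, draw independent references $x^{\alpha0}$. Then draw independent configurations $x^{\alpha1},x^{\alpha2},\dots$ from the state of each. For labels $a,b$ of these configurations, references included, let
$$R_{ab}=x^a\cdot x^b,\qquad X_{ab}=\sqrt N\,(R_{ab}-Q_{ab}).$$
Here $Q_{aa}=1$, $Q_{ab}=q_1$ within a state, and $Q_{ab}=q_0$ between states.

Write $\langle\bullet\rangle$ for the average in a state, $[\bullet]$ for the average over references, and $\mathbb E$ for the full average. With $\hat q=\langle R_{12}\rangle$, the Monasson susceptibilities of Ref. [2], multiplied by $N$, are
$$\chi^{\rm M}_{\rm intra}=N\,\mathbb E\big(\langle R_{12}^2\rangle-\hat q^2\big),\quad \chi^{\rm M}_{\rm inter}=N\,\mathbb E\big([\hat q^2]-[\hat q]^2\big),\quad \chi^{\rm M}_{\rm dis}=N\,{\rm Var}\,[\hat q].$$
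The Franz–Parisi (FP) susceptibilities use the overlap with the reference in place of $R_{12}$.

## III. Equilibrium Fluctuations

### A. Gaussian Law

Let $\eta=0$ for a Gaussian field and $\eta=\gamma_1^4$ for a homogeneous one. Set
$$\kappa=\frac{q_0}{D_0^2},\qquad L=\lambda_0+\frac{2\kappa}{D_0},\qquad \lambda_{01}=\frac1{D_0D_1}-\xi_0'',$$
$$\mu_A=\frac{q_1-q_0}{D_0D_1^2}+\frac{\kappa\lambda_{01}}{\kappa+D_1\lambda_{01}},\qquad \mu_I=\frac1{D_1^2}-\frac1{D_0^2}+\frac{2\kappa\lambda_0}{D_0L},$$
$$\mu_D=\kappa^2\big(D_0^{-2}+\xi_0''\big)-\eta\lambda_0 .$$

**Theorem 1.** *In the RFOT window, for all sufficiently small $\delta$, every finite family of the $X_{ab}$ converges to a centered Gaussian vector, in law and with all moments. Its covariance is the inverse of the mass matrix in Eq. (10). For pairs lying within a state $\alpha$, the limit is, jointly over all pairs and states,*
$$X_{ab}\ \to\ Z^R_{ab}+Z^A_a+Z^A_b+Z^I_\alpha+Z^D .$$
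*The $Z$'s are independent centered Gaussians, with respective variances*
$$g_R=\frac1{\lambda_1},\qquad g_A=\frac{\mu_A}{\lambda_1(\lambda_1+\mu_A)},\qquad g_I=\frac{2\mu_I}{\lambda_1^2}-4g_A,\qquad g_D=\frac{2\lambda_0\mu_D}{\lambda_1^2L^2}.\tag{3}$$
*For a Gaussian field, the covariances converge with error $O(1/N)$. For either field,*
$$\sqrt N\,\Big\{\lambda_1\big([\hat q]-q_1\big)-\lambda_0\big(|\bar m|^2-q_0\big)\Big\}\to0\quad\text{in }L^2.\tag{4}$$

Each susceptibility is a combination of covariances of the $X_{ab}$. The limits are therefore:

| | intra-state | inter-state | disorder |
|---|---|---|---|
| M | $g_R+2g_A$ | $g_I$ | $g_D$ |
| FP | $g_R+g_A$ | $g_I+g_A$ | $g_D$ |

At zero field, $q_0=\kappa=0$ and $g_D=0$. With $q=q_1$ and $a=(1-q)^2\xi''(q)$,
$$g_R=\frac{(1-q)^2}{1-a},\qquad g_A=\frac{q\,g_R}{1+q-a},\qquad g_I=\frac{2q\,(1-q+a)}{1-a}\,g_A .$$
These are the RFOT formulas of Ref. [2] for the mixed $p$-spin model, which are thus proved. Formally setting $q_1=q_0$ in Eq. (3) instead gives $g_I=0$ and the single-state formulas of that work.

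### B. Role of the Quenched Disorder

In a nonzero field $\kappa=\xi'(q_0)>\gamma_1^2$, so $\mu_D>0$ and $\chi_{\rm dis}>0$.

At a generic mode-coupling transition, $\lambda_1\propto(T_{\rm MCT}-T)^{1/2}$, while $\lambda_0$, $L$ and the $\mu$'s have positive limits. Hence, taking $N\to\infty$ first,
$$\chi_{\rm dis}\propto\frac1{T_{\rm MCT}-T},\qquad \frac{\chi_{\rm dis}}{\chi_{\rm inter}}\to\frac{\lambda_0\mu_D}{L^2\mu_I}.$$
Quenched disorder thus accounts for a finite fraction of the leading divergence.

Equation (4) identifies the mechanism. It is the linearization of the plateau equation (2) with respect to $q_0$ and $q_1$. Each realization of the couplings has its own value $|\bar m|^2$ of $q_0$, and its states respond to that value with amplification $\lambda_0/\lambda_1$.

### C. Replicon of Individual States

Let $C$ be the covariance matrix of $x$ in a state, and let
$$\hat g=N\,{\rm tr}\,C^2=N\langle R_{12}^2-2R_{12}R_{13}+R_{12}R_{34}\rangle .$$
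The single-state replicon of Ref. [2] is $2/\hat g$. That work compares its scatter against $\hat q$ with two curves. The "atypical" branch is $2\lambda(q)$ at fixed temperature. The "typical" branch is traced by the equilibrium values as the temperature varies. The simulations did not clearly select either one.

**Theorem 2.** *In the RFOT window with a Gaussian (possibly zero) field,*
$$\frac{{\rm Cov}(\hat g,\hat q)}{{\rm Var}\,\hat q}\ \to\ \frac{d}{dq}\frac1{\lambda(q)}\bigg|_{q=q_1}.$$

The regression line is therefore tangent to the fixed-temperature branch. At zero field, the derivative of $\lambda$ along the typical branch has the additional term $-\xi_1''\lambda_1/\xi'(q_1)\neq0$, so the two slopes differ.

## IV. Relating Overlaps and Mass Matrix

The field is Gaussian in this section. A quantity is *negligible* if it is $O(e^{-cN})$ for some $c>0$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.

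### A. Localization

**Proposition 3.** *For small $\delta$ and each $\epsilon\in(0,\delta)$, the following hold w.o.p.*

*(a) Two references have overlap within $\epsilon$ of $q_0$, and $|x^0\cdot\bar m-q_0|\le\epsilon$.*

*(b) $G(\mathcal B_\epsilon)\ge e^{-CN}$ and $G(\mathcal B_{2\delta}\setminus\mathcal B_\epsilon)\le e^{-cN}G(\mathcal B_\epsilon)$.*

*(c) Two configurations drawn from one state have overlap within $\epsilon$ of $q_1$.*

The proof is in Appendix A. By (b), we may replace the indicator of $\mathcal B_\delta$ by the smooth weight
$$\exp\{-N\theta(x\cdot x^0-q_1)-N\theta(x\cdot\bar m-q_0)\}.$$
Here $\theta\ge0$ is smooth, vanishes on $[-\delta,\delta]$, and equals a large constant outside $[-2\delta,2\delta]$. The replacement changes all moments negligibly.

Derivatives of these walls, with respect to configurations or to $H$ through $\bar m$, are polynomially bounded in $N$. They vanish on $\mathcal B_\delta$, so they are negligible in all integrations by parts below.

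### B. An Exact Identity

Fix a finite set $S$ of labels. It contains the references of $k$ states and $n_\alpha$ further labels in each state $\alpha$. Apart from the walls, the joint density of these configurations is
$$Z^{-k}\prod_\alpha Z_\alpha^{-n_\alpha}\prod_{c\in S}e^{H(x^c)},$$
where $Z$ and $Z_\alpha$ are the full and restricted partition functions.

Differentiating the denominators produces extra configurations with negative coefficients. We record them by $k+1$ classes of *spare* labels:

- further configurations in state $\alpha$, forming a class of formal size $-n_\alpha$;
- further references, each counted as a state by itself, forming a class of formal size $-k$.

Expectations are symmetric within each class. The sum over a class of formal size $n$ is defined as $n$ times the generic term, plus the finitely many deviations from that term. This is the usual rule for $n$ elements, read as a polynomial in $n$. Iterated sums therefore commute, and matrix products are associative. Moving a spare label into $S$ does not change any sum.

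From now on, label sums and matrix products follow this rule. Every state then has total size $1$, and the whole label set has total size $0$.

For $a\ne b$, consider the tangent field $V=x^b-R_{ab}x^a$ in the variable $x^a$. Its divergence on the sphere is $-(N-1)R_{ab}$, and
$$\partial_VR_{ac}=j_c\equiv R_{cb}-R_{ca}R_{ab},\qquad {\rm Cov}\big(\partial_VH(x^a),H(x^c)\big)=N\xi'(R_{ac})\,j_c .$$
Let $F$ be a smooth function of the overlaps in $S$, bounded together with its gradient by a power of $N$. Integrate by parts first on the sphere and then in the Gaussian couplings. Up to a negligible term,
$$\mathbb E[F\mathcal E_{ab}]+\frac1N\,\mathbb E\Big[\sum_{c\ne a}\frac{\partial F}{\partial R_{ac}}\,j_c+R_{ab}F\Big]=0,\tag{5}$$
where
$$\mathcal E_{ab}=\sum_c\xi'(R_{ac})\,j_c-R_{ab}=(\xi'(R)R)_{ab}-\big\{1+(\xi'(R)R)_{aa}\big\}R_{ab},\tag{6}$$
and $\xi'$ acts entrywise. The identity also holds for spare $a,b$, by enlarging $S$.

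### C. Overlaps Between Different States

Proposition 3 does not control all overlaps between different states. We first note that concentration of the overlap implies concentration of linear observables.

Suppose that a measure $\nu$ on the sphere satisfies $\nu^{\otimes2}(|x\cdot x'-q|>\epsilon)\le\zeta$, and let $|v|\le1$. Take two sets on which the values of $x\cdot v$ are separated by $\sqrt{8\epsilon}$. Let $b_1,b_2$ be their barycenters and $\nu_1,\nu_2$ their masses. Since $|b_i\cdot b_j-q|\le\epsilon+2\zeta/(\nu_i\nu_j)$,
$$8\epsilon\le|b_1-b_2|^2\le4\epsilon+8\zeta/\min_i\nu_i^2 .$$
Thus $x\cdot v$ is within $\sqrt{8\epsilon}$ of its median, outside a set of mass $O(\sqrt{\zeta/\epsilon})$.

Apply this to $G$ and to the states, and write $\approx$ for equality up to an arbitrarily small error w.o.p. Let $m_\alpha$ be the barycenter of state $\alpha$. For $\alpha\ne\beta$ and $i,j\ge1$,
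$$x^{\alpha i}\cdot x^{\beta0}\approx x^{\alpha i}\cdot\bar m\approx q_0,\qquad x^{\alpha i}\cdot x^{\beta j}\approx u\equiv m_\alpha\cdot m_\beta,\qquad |m_\alpha|^2\approx q_1 .$$

Only $u$ is unknown. Take $S=\{\alpha0,\alpha1,\beta0,\beta1\}$, $a=\alpha1$ and $b=\beta1$. Inserting these values in Eq. (6), and using Eqs. (1) and (2), gives
$$\begin{aligned}\mathcal E_{ab}&\approx\xi'(q_1)(q_0-u)+D_1\xi'(u)+\xi'(q_0)(q_1-2q_0+q_0u)-u\\&=D_1\{\xi'(u)-\xi'(q_0)\}-(u-q_0)/D_1 .\end{aligned}$$
This function vanishes at $q_0$, and its slope is at most $-D_1\lambda_1<0$ on $[-q_1,q_1]$.

Choose $F$ to be a smooth function of $R_{ab}$ with the sign of $R_{ab}-q_0$. Let it vanish when $|R_{ab}-q_0|\le\epsilon$ and equal $\pm1$ when $|R_{ab}-q_0|\ge2\epsilon$. Equation (5) yields
$$\mathbb P(|R_{ab}-q_0|\ge2\epsilon)\le\frac{C_\epsilon}N\,\mathbb P(|R_{ab}-q_0|\ge\epsilon)+O(e^{-cN}).$$
Iterating, and using Proposition 3 for the other pairs, we get for all labels $a,b$
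$$\mathbb P(|R_{ab}-Q_{ab}|>\epsilon)=O(N^{-n})\quad\text{for every }\epsilon>0\text{ and }n.\tag{7}$$

### D. Linearization and Gaussian Limit

Let $J$ be the matrix of ones, $B$ the indicator that two labels are in the same state, and $\Pi=I-B$. The formal sizes give $B^2=B$, $BJ=J$ and $J^2=0$. Hence
$$Q=D_1\Pi+D_0B+q_0J,\qquad Q^{-1}=K-\kappa J,\qquad K=\Pi/D_1+B/D_0 .$$
Equations (1) and (2) say that $\xi'(Q)+Q^{-1}$ is a multiple of $I$. Therefore $\mathcal E_{ab}$ vanishes at $R=Q$ for $a\ne b$.

Write $\xi''\circ X$ for the matrix with entries $\xi''(Q_{ab})X_{ab}$. Expanding Eq. (6),
$$\sqrt N\mathcal E_{ab}=\big((\xi''\circ X)Q-Q^{-1}X\big)_{ab}-\ell_aQ_{ab}+O(|X|^2/\sqrt N),\tag{8}$$
with $\ell_a=((\xi''\circ X)Q-Q^{-1}X)_{aa}$. The norm $|X|$ involves finitely many labels.

Let $F$ be a polynomial of degree $d$ in the $X_{ab}$ with $a,b\in S$. Set $Y_{ab}=\mathbb E[FX_{ab}]$ and $T_{ab}=\mathbb E[\partial F/\partial X_{ab}]$, both with zero diagonal. Equation (5) becomes
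$$\big(Q^{-1}Y-(\xi''\circ Y)Q\big)_{ab}+\mathbb E[F\ell_a]\,Q_{ab}=(TQ)_{ab}-(TQ)_{aa}Q_{ab}+{\rm err},\tag{9}$$
with $|{\rm err}|\le CN^{-1/2}\,\mathbb E(1+|X|^{d+2})$. For $a=b$ this equation holds trivially. Multiplying on the right by $Q^{-1}$ and discarding the diagonal gives $\mathbb MY=T+{\rm err}$, where
$$(\mathbb MY)_{ab}=\big(Q^{-1}YQ^{-1}-\xi''\circ Y+\eta JYJ\big)_{ab},\qquad a\ne b.\tag{10}$$
Here $\eta=0$; the last term is derived in Appendix B.

The operator $\mathbb M$ acts on the finite-dimensional space of symmetric, zero-diagonal arrays that are invariant under permutations within the spare classes. Section V shows that it is invertible.

Let $v_j$ be the largest value of $\mathbb EX_{ab}^{2j}$ over the finitely many types of pairs. Choose $S$ to contain every type, and take $F=X_{ab}^{2j-1}$. By Eq. (7),
$$N^{-1/2}\,\mathbb E|X|^{2j+1}\le C\epsilon v_j+o(1).$$
Hence $v_j\le Cv_{j-1}+C\epsilon v_j+o(1)$, with $C$ independent of $\epsilon$. By induction, all moments are bounded.

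For every polynomial $F$ we then have
$$\mathbb E[FX_{ab}]=\sum_{\{c,d\}\subset S}(\mathbb M^{-1})_{ab,cd}\,\mathbb E\Big[\frac{\partial F}{\partial X_{cd}}\Big]+O(N^{-1/2}).$$
This is Wick's recursion. It proves convergence of all moments, and hence convergence in law.

In particular, odd moments are $O(N^{-1/2})$. For linear $F$, the leading error in Eq. (9) is $N^{-1/2}$ times a combination of odd moments. The covariances thus converge with error $O(1/N)$.

## V. Susceptibilities

### A. Inverting the Mass Matrix

Let $y=Y\mathbf 1$ be the vector of row sums of $Y$. Split it as $y=r+z$, into contributions from the same state and from other states. Split the row sums of $T$ likewise into $t^{\rm in}$ and $t^{\rm out}$. With $u=Ky$ and $\sigma=\mathbf 1^{T}y$, the equation $\mathbb MY=T$ reads
$$(KYK)_{ab}-\xi''(Q_{ab})Y_{ab}-\kappa(u_a+u_b)+(\kappa^2+\eta)\sigma=T_{ab}.\tag{11}$$
Within a state, with $\vartheta=1-D_1/D_0$,
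$$(KYK)_{ab}=D_1^{-2}\{Y_{ab}-\vartheta(r_a+r_b)+\vartheta^2(Br)_a\}.$$

Sum Eq. (11) over the labels $b\neq a$ in the state of $a$, which have total size $0$. Sum it also over the labels in other states, which have total size $-1$. With $\omega=\kappa/D_0^2+\eta$, the results are
$$\lambda_1r+\vartheta D_1^{-2}\Pi r+\kappa\Pi u=t^{\rm in},$$
$$D_0^{-1}Kz-\xi_0''z+\kappa(u+Bu)-\omega\sigma\mathbf 1=t^{\rm out}.$$
Applying $B$ and $\mathbf 1^T$ gives the triangular system
$$\lambda_1Br=Bt^{\rm in},\qquad L\sigma=\lambda_0\mathbf 1^Tr+\mathbf 1^Tt^{\rm out},\qquad L\,By=\lambda_0Br+Bt^{\rm out}+\omega\sigma\mathbf 1.\tag{12}$$
Applying $\Pi$ gives
$$\Big(\lambda_1+\frac\vartheta{D_1^2}\Big)\Pi r+\frac\kappa{D_1}\Pi y=\Pi t^{\rm in},\qquad \lambda_{01}\Pi z+\frac\kappa{D_1}\Pi y=\Pi t^{\rm out}.\tag{13}$$
Since $\lambda_1$, $L$ and $\lambda_{01}$ are positive, these equations determine $r$ and $z$.

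If $T=0$, then $r=z=0$, and Eq. (11) becomes $\lambda_1Y_{ab}=0$ within states. Between states it becomes $KYK=\xi_0''Y$. Projecting this with $B$ or $\Pi$ on each side produces the factors $(D_iD_j)^{-1}-\xi_0''\ge\lambda_0>0$. Thus $Y=0$, and $\mathbb M$ is invertible.

### B. The Three Levels

Let $T$ be the indicator of a pair $\{a,b\}$ in state $\alpha$, so that $Y_{cd}=\lim\mathbb E[X_{ab}X_{cd}]$. Then $t^{\rm in}=\mathbf 1_{\{a,b\}}$ and $t^{\rm out}=0$. Equations (12) and (13) give
$$Br=\frac{2\,\mathbf 1_\alpha}{\lambda_1},\qquad \Pi r=\frac{\mathbf 1_{\{a,b\}}-2\,\mathbf 1_\alpha}{\lambda_1+\mu_A},\qquad \sigma=\frac{2\lambda_0}{\lambda_1L}.$$
For $c,d$ in a common state, which may differ from $\alpha$, Eq. (11) becomes
$$\lambda_1Y_{cd}=T_{cd}+\mu_A\{(\Pi r)_c+(\Pi r)_d\}+\mu_I(Br)_c+\mu_D\sigma/L .$$
We used $2\kappa\omega/D_0-(\kappa^2+\eta)L=\mu_D$. Substitution gives
$$Y_{cd}=g_R\,T_{cd}+g_A\,|\{a,b\}\cap\{c,d\}|+g_I\,\mathbf 1_\alpha(c)+g_D,$$
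which proves Eq. (3).

To prove Eq. (4), say that a pair has type $1$ if it lies within a state and type $0$ otherwise. If $T$ is the indicator of a pair of type $i$, Eq. (12) gives $\sigma=2\lambda_0/(\lambda_iL)$. For a pair $\{c,d\}$ of type $j$ in states untouched by $T$, Eq. (11) gives $\lambda_jY_{cd}=\mu_D\sigma/L$.

The two pairs are independent given $H$. Their conditional means are $\bar q_1=[\hat q]$ or $\bar q_0=|\bar m|^2$, according to type. Therefore
$$N\,\mathbb E\big[(\bar q_i-q_i)(\bar q_j-q_j)\big]\to\frac{2\lambda_0\mu_D}{L^2\lambda_i\lambda_j}.$$
This matrix annihilates $(\lambda_0,-\lambda_1)$, which proves Eq. (4) and completes the proof of Theorem 1.

## VI. Replicon of a Single State

We now prove Theorem 2 by expanding Eq. (5) one order further. Take non-reference labels $1,\dots,6$ in one state. Let $u=\mathbf 1_{\{1\}}-\mathbf 1_{\{2\}}$, $v=\mathbf 1_{\{3\}}-\mathbf 1_{\{4\}}$ and $W=u^TXv$, so that $\langle W^2\rangle=4\hat g$.

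Set $g=g_I+g_D=\lim N\,{\rm Var}\,\hat q$, which is positive by Sec. III. In the Gaussian limit:

- $\mathbb E[WX]=(uv^T+vu^T)/\lambda_1$, because this source has zero row sums.
- $\mathbb E[X_{56}X_{ab}]=g$ for distinct $a,b\le4$.
- $\mathbb E[X_{56}\ell_a]=\lambda_1g$ for $a=1,2$. To see this, take $F=X_{56}$ in Eq. (9) and contract with $u$ on both sides.

Since $Qv=D_1v$ and $u^TQ^{-1}=u^T/D_1$, Eq. (6) gives
$$\sqrt N\,u^T\mathcal Ev=-D_1\lambda_1W+N^{-1/2}\mathcal Q+O(|X|^3/N),$$
$$\mathcal Q=\tfrac12D_1\xi'''(q_1)\sum_{a,b}u_av_bX_{ab}^2+u^T(\xi''\circ X)Xv-\sum_{a,b}u_av_b\ell_aX_{ab}.$$
Take $F=WX_{56}$. Wick's rule, applied to the three terms in order, gives
$$\mathbb E[F\mathcal Q]=\frac{4g}{\lambda_1}\big\{D_1\xi'''(q_1)-2\xi_1''-\lambda_1\big\}+O(N^{-1/2}).$$
After multiplication by $\sqrt N u_av_b$ and summation, the remaining terms of Eq. (5) equal
$$4\,\mathbb E[(1-R_{34})X_{56}]+O(1/N)=4D_1\mathbb EX_{56}-4gN^{-1/2}+O(1/N).$$
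Adding the contributions and using $\xi_1''+\lambda_1=D_1^{-2}$, we find
$$\sqrt N\,\mathbb E\big[(\hat g-1/\lambda_1)X_{56}\big]\to g\,\frac{\xi'''(q_1)-2D_1^{-3}}{\lambda_1^2}=-g\,\frac{\lambda'(q_1)}{\lambda_1^2}.$$
The left side equals $N\,{\rm Cov}(\hat g,\hat q)+o(1)$. Dividing by $g$ proves Theorem 2.

## VII. Conclusion

For mixed spherical models, we have determined the intra-state, inter-state and disorder susceptibilities when all three are present, and proved that the associated fluctuations are Gaussian. A field makes the quenched disorder contribute at leading order near $T_{\rm MCT}$. An average over planted samples, with one state per realization, then measures $\chi_{\rm inter}+\chi_{\rm dis}$, and Eq. (3) separates the two.

The results concern statically defined states at a fixed distance from both transitions. They do not cover the random orthogonal model or the random Lorentz gas. Theorem 2 fixes the regression slope of the replicon, but large deviations of individual states, studied by replicas in Ref. [12], lie outside its scope.

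## Appendix A: Localization of the Overlaps

Steps 1–4 below apply to any nonlinear mixture that is strictly RS at $q$, and we write $D=1-q$. Step 5 treats the states. When $q=0$, omit Steps 1 and 2, set $m=0$, and drop the coordinate $t$.

We use the standard Gaussian facts that $\sup_{|x|\le1}|\nabla H|\le CN$ w.o.p., and that free energies per spin concentrate exponentially.

We also use the Crisanti–Sommers formula [13], proved in Ref. [14] and, for general mixtures including $p=1$, in Ref. [15]. It implies that the limiting free energy, defined with the normalized surface measure, is at most
$$P(s)=\tfrac12\Big\{\xi(1)-\xi(s)+\ln(1-s)+\frac s{1-s}\Big\}$$
for every $s\in[0,1)$. Equality holds at $s=q$ if $\xi'(s)\ge s/D^2$ on $[0,q]$, with equality at $q$, and $\phi_q\le0$ on $[q,1)$. This is the optimality criterion of Ref. [14, Sec. 2] for a single atom. Condition (1) implies it, because $\xi''$ is increasing.

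A *slice* is a subsphere obtained by fixing the projection of $x$ on a subspace of bounded dimension. Let $\tau$ be the squared norm of that projection. Suppose that on the slice $H$ has mean $Ne$ and covariance $N\{\xi(x\cdot x')-\alpha\,x\cdot x'+{\rm const}\}$. Up to an additive Gaussian constant, it is then a mixed model with
$$\hat\xi(u)=\xi(\tau+(1-\tau)u)-\xi(\tau)-\alpha(1-\tau)u .$$
Including the entropy $\frac12\ln(1-\tau)$, its free energy is at most
$$U=e+\tfrac12\Big\{\xi(1)-\xi(s)-\alpha(1-s)+\ln(1-s)+\frac{s-\tau}{1-s}\Big\},\qquad \tau\le s<1.\tag{A1}$$
Equality holds if $\hat\xi$ is strictly RS at $(s-\tau)/(1-\tau)$.

By the gradient bound and a finite net, these estimates hold w.o.p. for unions of slices, up to an arbitrarily small error. Slices with $\tau$ near $1$ have too little volume to contribute.

### 1. Conditioning on the Center

Let $m$ maximize $H$ on the sphere $|m|^2=q$. Set $A_1=q\xi'(q)$ and $A_2=q^2\xi''(q)$, so that $A_1>A_2>0$. For a fixed point $m$, let $\mathbb E_r$ denote conditioning on $\nabla H(m)=Nr\,m/q$.

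In unit-sphere coordinates, the tangential gradient has variance $NA_1$ per component, and $r$ has variance $(A_1+A_2)/N$. The Hessian is $N(\sqrt{A_2}\,\mathsf W-r)$, where $\mathsf W$ is a GOE matrix with limiting spectrum $[-2,2]$.

For any rotation-invariant $\Psi(H,m)\in[0,1]$, the Kac–Rice formula and the Cauchy–Schwarz inequality give
$$\mathbb E\Psi\le e^{o(N)}\int e^{N\Theta(r)}\big(\mathbb E_r[\Psi\,\mathbf 1_{m\text{ is a local maximum}}]\big)^{1/2}dr,\tag{A2}$$
$$\Theta(r)=\tfrac12-\tfrac12\ln A_1-\frac{r^2}{2(A_1+A_2)}+\int\ln|r-\sqrt{A_2}\,u|\,\rho_{\rm sc}(du).$$
Here $\rho_{\rm sc}$ is the semicircle law. The required upper bound on the second moment of the determinant follows from Gaussian concentration of its regularized logarithm.

As in Ref. [8], $\Theta$ is increasing on $[0,2\sqrt{A_2}]$. For $r=z+A_2/z$ with $z\ge\sqrt{A_2}$, one has
$$\Theta'(r)=\frac{A_1-z^2}{z(A_1+A_2)}.$$
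Its unique maximum on $r\ge0$ is therefore at $r_*=(A_1+A_2)/\sqrt{A_1}$, where $\Theta=0$. For $r\le0$, a local maximum requires $\mathsf W\le0$, which is negligible. Only an arbitrarily small neighborhood of $r_*$ thus matters in Eq. (A2).

Write $t=x\cdot m$. Under $\mathbb E_r$, the mean of $H(x)$ is $Nr\,t\xi'(t)/(A_1+A_2)$. Its covariance does not depend on $r$, and equals $N$ times
$$\xi(x\cdot x')-\frac{\xi'(t)\xi'(t')}{\xi'(q)}\Big(x\cdot x'-\frac{tt'}q\Big)-\frac{t\xi'(t)\,t'\xi'(t')}{A_1+A_2}.\tag{A3}$$
Changing $r$ by $\epsilon$ shifts $H$ uniformly by $O(\epsilon N)$. Events that are negligible under $\mathbb E_{r_*}$, and remain so under such shifts, are therefore negligible in the original model.

### 2. Concentration on a Band

Under $\mathbb E_{r_*}$, the slice at fixed $t$ has
$$\tau=t^2/q,\qquad e=\frac Dq\,t\xi'(t),\qquad \alpha=\frac{\xi'(t)^2}{\xi'(q)}.$$
The slice $t=q$, which we call the *band*, is strictly RS at $0$ and has free energy $P(q)$. We show that every other slice has a smaller free energy.

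For $|t|\le q$, the choice $s=q$ gives
$$U=P(q)-\frac{\{t-D^2\xi'(t)\}^2}{2qD}.$$
Since $\lambda(q)>0$, the function $t-D^2\xi'(t)$ is strictly increasing on $[-q,q]$. It vanishes only at $t=q$.

For $|t|>q$, choose $s=\tau$, and set $v=t/q$ and $\rho=\xi'(t)/\xi'(q)$. Using first $\phi_q(\tau)<0$ and then $D>\tau-q$,
$$\begin{aligned}2U-2P(q)&<\xi'(q)\{(\tau-q)(1+\rho^2)-D(\rho-v)^2\}-2\{\xi(\tau)-\xi(q)\}\\&\le\xi'(q)(\tau-q)(1+2v\rho-v^2)-2\{\xi(\tau)-\xi(q)\}\\&\le-2\xi'(q)(\tau-q)\Big(\sum_p\pi_p\psi_p-\psi_2\Big).\end{aligned}$$
In the last line, $d=v^2-1$ and
$$\pi_p=\frac{p\gamma_p^2q^{p-1}}{\xi'(q)},\qquad \psi_p=\frac1d\int_1^{1+d}u^{p-1}du-|v|^p .$$
The $\pi_p$ form a probability distribution with mean $1+q\xi''(q)/\xi'(q)<2$.

The sequence $\psi_p$ is convex. Indeed, Jensen's inequality with weight $(u-1)^2$ gives
$$\psi_{p+2}-2\psi_{p+1}+\psi_p\ge\frac{d^2}3\Big(1+\frac{3d}4\Big)^{p-1}-|v|^p(|v|-1)^2\ge0,$$
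because $1+3d/4\ge|v|$ and $(1+|v|)^2\ge3|v|$. Also $\psi_1-\psi_2=(|v|-1)^2/2\ge0$. Hence $\psi_p\ge\psi_2+(2-p)(\psi_1-\psi_2)$, and $\sum_p\pi_p\psi_p\ge\psi_2$.

Thus $U<P(q)$ for all $t\ne q$. A Gibbs configuration satisfies $x\cdot m\approx q$, both under $\mathbb E_{r_*}$ and, by Step 1, in the original model.

### 3. Planting in the Band

On the band, $\tilde H(x)=H(x)-H(m)$ is centered under $\mathbb E_{r_*}$, with covariance $N\tilde\xi(x\cdot x')$, where
$$\tilde\xi(s)=\xi(s)-\xi(q)-\xi'(q)(s-q).$$
Its partition function $\tilde Z$ has the annealed free energy. So $\mathbb E_{r_*}\tilde Z/\tilde Z\le e^{\epsilon N}$ w.o.p., for every $\epsilon>0$.

Define the *planted model* by taking $x^0$ uniform on the band and tilting $\mathbb E_{r_*}$ by $e^{\tilde H(x^0)}$. The tilt preserves the covariance (A3). With $w=x\cdot x^0$, the slice at fixed $(t,w)$ then has the same $\alpha$ as before, and
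$$e=\xi(w)-\xi(t)+\xi'(t)\Big(\frac tq-w\Big),\qquad \tau=w^2+\frac{(t-qw)^2}{qD}.\tag{A4}$$
For $q=0$, read $e=\xi(w)$, $\tau=w^2$ and $\alpha=0$.

The following transfer principle holds. Suppose that a rotation-invariant event concerning $(H,m,x^0)$ is negligible in the planted model. Suppose that it remains so when enlarged by a fixed small distance in $\|H-H'\|_\infty/N+|x^0-x^{0\prime}|$. Then it is negligible in the original model with $x^0\sim G$.

To see this, note that sampling from the Gibbs measure of the band has density $\mathbb E_{r_*}\tilde Z/\tilde Z$ with respect to the planted model. By Step 2, a sample from $G$ lies within $\epsilon$ of the band w.o.p. By the gradient bound, its projection then has density at most $e^{C\epsilon N}$ with respect to the Gibbs measure of the band. Choose $\epsilon$ much smaller than the planted decay rate, and conclude by Step 1.

The estimates below compare partition functions over overlap windows, with exponential gaps. They are therefore stable under such enlargements.

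### 4. Two Gibbs Configurations

In the planted model, take $t=q$ and $s=q+|w-q|$. The Taylor coefficients of $\tilde\xi$ at $q$ are nonnegative, so $\tilde\xi(w)\le\tilde\xi(s)$. Equation (A1) gives
$$U=P(q)+\tilde\xi(w)-\tilde\xi(s)+\tfrac12\phi_q(s)\le P(q)+\tfrac12\phi_q(s),\tag{A5}$$
which is below $P(q)$ for $w\ne q$. By the gradient bound, the gap persists for $t$ close to $q$.

Transfer this bound to the original model. There the free energy is $P(q)$, and Gibbs configurations have $t\approx q$. Two Gibbs configurations therefore have overlap $\approx q$. Moreover,
$$|\bar m-m|^2=\iint x\cdot x'\,G(dx)G(dx')-2\,\bar m\cdot m+q\approx0 .$$
This proves Proposition 3(a), and allows us to replace $\bar m$ by $m$ in $\mathcal B_\delta$.

### 5. The State of the Reference

Take $q=q_0$, and let $U(t,w)$ be the bound (A1) with the data (A4) and $s=w$. This choice is admissible near $(q_0,q_1)$, because at that point
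$$q_1-\tau=(q_1-q_0)D_1/D_0>0 .$$
By Eq. (A5), $U(q,w)=P(q)+\frac12\phi_q(w)$. By Eq. (2), this has a critical point at $w=q_1$, with second derivative $-\lambda_1/2$.

When $q>0$, set $a=D^2\xi''(q)<1$ and $\nu=(1-w)/D<1$. Direct differentiation gives, for all $w$ near $q_1$,
$$\partial_tU(q,w)=0,\qquad \partial_t^2U(q,w)=-\frac1{qD^2}\Big\{\frac{D(1-a\nu)^2}\nu+q\Big(\frac1\nu-a\Big)\Big\}<0 .$$
Thus $(q_0,q_1)$ is a nondegenerate local maximum of $U$. We choose $\delta$ so that it is the unique maximum on the box of half-width $3\delta$.

On the central slice, $\alpha=\xi'(q_0)$, and Eq. (2) gives
$$\xi'(q_1)-\alpha=(q_1-\tau)/D_1^2 .$$
This is the first condition in (1) for $\hat\xi$ at $(q_1-\tau)/(1-\tau)$. The other two conditions reduce to $\lambda_1>0$ and $\phi_{q_1}<0$. The central slice is therefore strictly RS, and its free energy equals $U(q_0,q_1)$. Together with the strict maximum of $U$, this proves part (b) in the planted model.

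Finally, apply Steps 1–4 to $\hat\xi$. On the central slice, pairs whose overlap differs from $q_1$ by more than $\epsilon/2$ carry an exponentially small fraction of the weight. Projection onto that slice extends the estimate to a sufficiently thin box, at a cost smaller than the exponential gap. By (b), the rest of $\mathcal B_\delta$ is negligible, which proves (c).

The transfer principle completes the proof of Proposition 3.

## Appendix B: Homogeneous External Field

By rotation invariance, we may take $g$ uniform on the sphere of radius $\sqrt N$. Set $M_a=g\cdot x^a/\sqrt N$ and $\bar M=\gamma_1D_0$. We keep the smooth walls of Sec. IV A.

We first obtain a priori bounds from the Gaussian field. There, integration by parts in $g$ gives, up to a negligible term,
$$\mathbb E[\Phi(M_b)M_b]=\gamma_1\mathbb E\Big[\Phi(M_b)\sum_cR_{bc}\Big]+\frac1N\mathbb E\,\Phi'(M_b).$$
Since $\sum_cQ_{bc}=D_0$, taking odd powers of $M_b-\bar M$ and using Hölder's inequality bounds all moments of $\sqrt N(M_b-\bar M)$.

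The event $1\le|g|/\sqrt N\le1+N^{-2}$ has probability at least $cN^{-2}$. On it, normalizing $g$ changes $H$ and $\bar m$ by $O(1/N)$, and changes the sampling densities by a bounded factor. Negligible events therefore remain negligible in a homogeneous field. Also, every $L^p$ norm of $X_{ab}$ and of $\sqrt N(M_b-\bar M)$ is $N^{o(1)}$.

For the homogeneous field, integrate by parts on the sphere of $g$. With $\Sigma=\sum_cM_c$ and $\Phi$ a function of the overlaps, we obtain, up to a negligible term,
$$\mathbb E\big[\Phi M_b(1-N^{-1}+\gamma_1\Sigma)\big]=\gamma_1\mathbb E\Big[\Phi\sum_cR_{bc}\Big].\tag{B1}$$
The field contributes $\gamma_1(M_b-R_{ab}M_a)$ to the spherical integration by parts of Sec. IV B. By Eq. (B1), Eq. (5) remains valid up to $O(\mathbb E|F|/N)$, provided that $\mathcal E_{ab}$ is supplemented by
$$-\gamma_1^2(M_b-R_{ab}M_a)\,\Sigma .$$

The label set has total size zero. Hence $\Sigma=\sum_c(M_c-\bar M)$, and the same centering applies in $\sum_{b,c}M_bM_c$. Summing Eq. (B1) over $b$ gives, for polynomial $F$,
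$$\sqrt N\,\mathbb E[F\Sigma]=\gamma_1\sigma+O(N^{-1/2+o(1)}),\qquad \sigma=\mathbf 1^TY\mathbf 1 .$$
The left side of Eq. (9) thus gains the term $\gamma_1^4D_0\sigma(J-Q)_{ab}$. Since $JQ^{-1}=J/D_0$, this is the term $\eta JYJ$ of Eq. (10), with $\eta=\gamma_1^4$.

Section V inverts $\mathbb M$ for any $\eta$. Wick's recursion then holds with error $N^{-1/2+o(1)}$, which proves Theorem 1 for the homogeneous field.
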